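\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\sgn}{\operatorname{sgn}}
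\newcommand{\tr}{\operatorname{tr}}

\title{Two-sided level sets of the discrete GFF in dimension two:\\ a short proof of percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Nolin and Qian proved that for the discrete Gaussian free field $\varphi$ in a planar box of size $N$, the set $\{|\varphi|\le C\sqrt{\log\log N}\}$ crosses the box with probability $1-O((\log N)^{-c_0C^2})$, and crosses the bulk with probability bounded away from $0$. We give a short proof of this theorem, in a stronger form. The set $\{|\varphi|\le h\}$ crosses the box with probability $1-O(e^{-ch^2})$, uniformly in $N$, and a constant level suffices in the bulk. The crossings can be taken in the carpet of the associated random walk loop soup.

The proof rests on one estimate at a single vertex, obtained by thinning a Poisson process. It uses no arm exponent, no surgery on loops and no induction on scales. With two classical results on conformal loop ensembles as further inputs, we also recover the theorem of the same authors on subcritical loop soups, including its polynomial rate.
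\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the two-sided level sets (TSLS) $\{|\varphi|\le h\}$ of the planar discrete Gaussian free field (DGFF). Gao, Nolin and Qian \cite{GNQ2} showed that they contain macroscopic crossings for levels $h$ far below the typical size of the field. They obtained parallel results for the occupation field of the random walk loop soup (RWLS). Our purpose is to give a short proof of these crossing theorems.

The statements for the DGFF and for the RWLS appear in Sections~\ref{subsec:gff} and~\ref{subsec:rwls}, and their geometric refinements in Section~\ref{subsec:geometry}. Section~\ref{subsec:strategy} outlines the argument and its sources. Sections~\ref{subsec:open} and~\ref{subsec:org} list some remaining questions and the contents of the paper.

\subsection{Discrete Gaussian free field}\label{subsec:gff}

One-sided level sets of the planar DGFF can be studied by exploring them and applying the Markov property, see \cite{DL,DW}. Two-sided sets are harder, because a path on which $|\varphi|$ is large may change sign many times. Aru, Garban and Sep\'ulveda \cite{AGS} conjectured that they percolate at a constant level.

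The proof in \cite{GNQ2} reaches the level $\sqrt{\log\log N}$ by summing over chains of loop clusters, with an induction on scales. It relies on the separation, locality and quasi-multiplicativity properties of four-arm events from \cite{GNQ1}, and on the arm estimates of \cite{GNQ3,BGNQ}. Recently, Fang and Xu \cite{FX} proved that a \emph{bulk} crossing at level $h$ fails with probability at most $4\exp(-ch^2/\log(2+h))$, uniformly in $N$. This improves one of the two assertions of \cite[Theorem~1.1]{GNQ2}. As they point out, their result does not cover the crossing of the full box, nor the carpet.

\subsubsection*{Main result on TSLS of DGFF}

Write $B_n:=[-n,n]^2\cap\Zb^2$, and let $\varphi_N$ be the DGFF in $B_N$, equal to $0$ outside. For $A\subseteq\Zb^2$, let $\Cc_n(A)$ be the event that some nearest-neighbor path in $A\cap B_n$ joins the leftmost and rightmost columns of $B_n$.

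\begin{theorem}\label{thm:GFF}
There are constants $c_0,C_1,h_0\in(0,\infty)$ such that for all $N\ge1$ and $h>0$,
\begin{equation}\label{eq:gff-bdy}
\Pb\big(\Cc_N(\{|\varphi_N|\le h\})\big)\ge 1-C_1e^{-c_0h^2},
\end{equation}
and such that
\begin{equation}\label{eq:gff-bulk}
\liminf_{N\to\infty}\Pb\big(\Cc_{N/2}(\{|\varphi_N|\le h_0\})\big)>0 .
\end{equation}
\end{theorem}

Take $h=C\sqrt{\log\log N}$, for any $C>0$. The error term in \eqref{eq:gff-bdy} is then $C_1(\log N)^{-c_0C^2}$, and $h\ge h_0$ for large $N$. Hence Theorem~\ref{thm:GFF} contains both assertions of \cite[Theorem~1.1]{GNQ2}, from which the results on thick points in that paper are deduced. The bound \eqref{eq:gff-bulk} also follows from \cite{FX}, while \eqref{eq:gff-bdy} appears to be new.

\subsection{Random walk loop soup}\label{subsec:rwls}

Let $X_N$ be the occupation field of the RWLS \cite{LTF,LJ} in $B_N$ with intensity $\alpha\in(0,1/2]$. For $\alpha=1/2$, Le Jan's isomorphism \cite{LJ} identifies its law with that of $\varphi_N^2/2$. As in \cite{GNQ2}, set
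\[
\Ec_{\alpha,N}(\lambda):=\Cc_N(\{X_N\le\lambda\}),\qquad \Ec'_{\alpha,N}(\lambda):=\Cc_{N/2}(\{X_N\le\lambda\}).
\]
Let $\lambda_*(\alpha)$ be the infimum of the levels $\lambda\ge0$ with $\liminf_N\Pb(\Ec_{\alpha,N}(\lambda))>0$, and define $\lambda'_*(\alpha)$ likewise from $\Ec'_{\alpha,N}$. For $\alpha<1/2$, let $\kappa\in(8/3,4)$ solve $\alpha=(3\kappa-8)(6-\kappa)/(4\kappa)$, and put
\[
\xi^{2,+}(\alpha):=\frac8\kappa-1=\frac{24}{13-2\alpha-\sqrt{4\alpha^2-52\alpha+25}}-1\in(1,2).
\]
The next statement is \cite[Theorem~1.5]{GNQ2}, with a level that no longer depends on the loss $\delta$ in the exponent.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1/2)$. Then $0<\lambda_*(\alpha)\le\lambda'_*(\alpha)<\infty$. In addition, there is $\bar\lambda(\alpha)<\infty$ such that for all $\lambda\ge\bar\lambda(\alpha)$ and $\delta>0$,
\[
\Pb(\Ec_{\alpha,N}(\lambda))=1-O\big(N^{1-\xi^{2,+}(\alpha)+\delta}\big)\quad\text{as }N\to\infty .
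\]
\end{theorem}

\subsection{Geometry of the percolating paths}\label{subsec:geometry}

The carpet of the RWLS consists of the outer boundaries of its outermost clusters (Definition~\ref{def:carpet}). Let $\Fc_{\alpha,N}(\lambda)\subseteq\Ec_{\alpha,N}(\lambda)$ and $\Fc'_{\alpha,N}(\lambda)\subseteq\Ec'_{\alpha,N}(\lambda)$ be the events that the crossing in question can be chosen inside the carpet. Our argument handles these smaller events at no extra cost. The following two results contain the carpet theorems of \cite[Section~1.3]{GNQ2}.

\begin{theorem}\label{thm:carpet}
There are constants $c_0,C_1,\lambda_0\in(0,\infty)$ such that for all $\alpha\in(0,1/2]$,
\begin{gather}
\Pb(\Fc_{\alpha,N}(\lambda))\ge1-C_1e^{-2c_0\lambda}\quad\text{for all }N\ge1,\ \lambda>0,\label{eq:carpet-bdy}\\
\liminf_{N\to\infty}\Pb(\Fc'_{\alpha,N}(\lambda_0))>0 .\label{eq:carpet-bulk}
\end{gather}
\end{theorem}

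\begin{proof}[Proof of Theorem~\ref{thm:GFF}]
Apply Theorem~\ref{thm:carpet} with $\alpha=1/2$ and $\lambda=h^2/2$, set $h_0:=\sqrt{2\lambda_0}$, and use Le Jan's isomorphism.
\end{proof}

\begin{theorem}\label{thm:carpet-sub}
For $\alpha\in(0,1/2)$, there is $\bar\lambda(\alpha)<\infty$ such that for all $\lambda\ge\bar\lambda(\alpha)$ and $\delta>0$,
\[
\Pb(\Fc_{\alpha,N}(\lambda))=1-O\big(N^{1-\xi^{2,+}(\alpha)+\delta}\big)\quad\text{as }N\to\infty .
\]
\end{theorem}

\subsection{Strategy of the proof}\label{subsec:strategy}

\subsubsection*{From high vertices to independent ones}

Add to the loop soup a $3\times3$ block around each vertex where $X_N>\lambda$. If there is no low crossing from left to right, then the loops and the blocks together connect the top to the bottom. We bound the probability of this connection in three steps.
\begin{enumerate}
\item The connection only becomes more likely if the blocks are placed instead at \emph{independent} vertices, with density $e^{-c\lambda}$ (Proposition~\ref{prop:compare}).
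\item Sparse independent blocks are already present in the loop soup on the metric graph, where they are formed by loops that visit a single vertex (Lemma~\ref{lem:cable}).
\item At $\alpha=1/2$, the clusters on the metric graph are the sign clusters of a Gaussian field, by Lupu's theorem \cite{Lu16}. Two short Gaussian computations finish the proof.
\end{enumerate}

The first step carries the difficulty. We begin by softening the threshold: a vertex with occupation $t$ receives a block with probability $\min(1,t/\lambda)^k$, where $k$ is a small multiple of $\lambda$. We then replace this rule by an independent coin, one vertex at a time. For this, we need to know that a pivotal vertex $v$ rarely has a large occupation $t$. Given $t$, the excursions from $v$ form a Poisson process of rate $t$. None of them may cover the block around $v$, which costs $e^{-ct}$. The other excursions may help $v$ to be pivotal, but only two excursions and two blocks are ever needed for that. With the soft threshold, their help grows at most like $t^{2k+2}$. So $t$ is at most of order $k$, well below $\lambda$.

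\subsubsection*{Connection with earlier methods}

The closest earlier work is that of Fang and Xu \cite{FX}. They already compare high vertices with independent site variables, by deleting excursions on a pivotal event, and they already combine such a comparison with Lupu's coupling. Priority for this plan is theirs. They carry it out through an exploration of the high clusters, whose conditional law they derive, followed by an estimate for a massive field and the removal of the mass. What we add is the soft threshold and the monotonicity property that it produces (Lemma~\ref{lem:thin}). With it, no exploration is needed, and the density of blocks is $e^{-c\lambda}$ with no logarithmic loss. The rate in \cite[Theorem~1.1]{GNQ2} requires this precision. We also use no massive field; on the other hand, we do not recover their high-probability estimate in the bulk.

The reduction to chains of outermost clusters (Lemma~\ref{lem:duality}) comes from \cite{GNQ2}. Changing one variable at a time is Lindeberg's method, and the comparison of percolation models through pivotal probabilities is familiar from Aizenman and Grimmett \cite{AG}. An interpolation that trades a free field for independent noise appears in \cite{DGRSY}, and auxiliary randomness is used to prove a domination by a product measure in \cite{LSS}.

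\subsection{Open questions}\label{subsec:open}

\begin{enumerate}[(Q1)]
\item Our level $h_0$ is very large. The simulations of \cite{WNQD} indicate a transition near $h=1.536$. Can this threshold be located or characterized?
\item The intensities $\alpha\in(1/2,1)$, raised in \cite{GNQ2}, remain out of reach. The first two steps above apply to them, but the third does not.
\end{enumerate}

\subsection{Organization of the paper}\label{subsec:org}

Section~\ref{sec:setup} contains the definitions. Section~\ref{sec:prelim} states the classical results that we quote, and proves two simple lemmas. The comparison with independent blocks is established in Section~\ref{sec:compare}. In Section~\ref{sec:critical} we deduce Theorem~\ref{thm:carpet}, which completes the proof of Theorem~\ref{thm:GFF}. Section~\ref{sec:sub} is needed only for Theorems~\ref{thm:main} and~\ref{thm:carpet-sub}.

\section{Setup and notations}\label{sec:setup}

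\subsection{Notations}

We write $B_n(z):=z+B_n$, and we call $B_1(z)$ the \emph{block} at $z$. Paths and connectedness refer to nearest-neighbor steps, and the prefix $*$ allows diagonal steps as well. A set \emph{surrounds} $B_n$ if it meets every path from $B_n$ to infinity. For a finite set $A$, let $\partial A$ be the set of vertices of $A$ with a $*$-neighbor outside $A$. The \emph{filling} $\Fill(A)$ is the union of $A$ and the finite $*$-components of $A^c$. Note that $\partial\Fill(A)\subseteq A$.

A \emph{domain} $D$ is a box $B_n(z)$ or, in Section~\ref{sec:sub}, a half-plane. The Green's function $G_D(x,y)$ is the expected number of visits to $y$ by a simple random walk started at $x$ and killed on leaving $D$. The DGFF in $D$ is the centered Gaussian field with covariance $G_D$. Constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Random walk loop soup}

An oriented unrooted loop $\gamma$ with $|\gamma|\ge2$ steps has weight $\nu(\gamma):=4^{-|\gamma|}/J(\gamma)$, where $J(\gamma)$ is the largest $j$ such that $\gamma$ repeats one loop $j$ times. The RWLS $\Lc_D$ consists of a Poisson process of such loops in $D$ with intensity $\alpha\nu$, and of one trivial loop at each vertex of $D$. Throughout, $\alpha\in(0,1/2]$. Each visit of a non-trivial loop to a vertex lasts an $\mathrm{Exp}(1)$ time, each trivial loop lasts a $\Gamma(\alpha,1)$ time, and these times are independent. The occupation $X(z)$ is the total time spent at $z$.

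Two loops are in the same \emph{cluster} if they are linked by a finite sequence of loops, each sharing a vertex with the next. We regard clusters as sets of vertices. They are connected and disjoint, so their fillings are nested or disjoint. A cluster is \emph{outermost} if its filling is maximal. The fillings of the outermost clusters of $\Lc_{B_N}$ partition $B_N$.

\begin{definition}[Carpet]\label{def:carpet}
The carpet is the union of the sets $\partial\Fill(\Kc)$, over all outermost clusters $\Kc$.
\end{definition}

\subsection{Loop soup with blocks}

\begin{definition}
Let $S\subseteq D$. A \emph{tile} is either the range of a loop of $\Lc_D$, or a block $B_1(v)$ with $v\in S$. A \emph{chain} is a finite sequence of tiles, each meeting the next. It \emph{joins} the vertices of its first tile to those of its last tile, and the resulting equivalence classes of vertices are the \emph{$S$-clusters}. We denote by $\Hc_d(S)$ the event that some chain joins two vertices whose ordinates differ by at least $d$.
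\end{definition}

Blocks may stick out of $D$ by one unit. Every $S$-cluster is a connected subset of $\Zb^2$.

Let $S^\eps$ contain each vertex of $D$ with probability $\eps$, independently of the other vertices and of the loops. We call the family of tiles obtained with $S=S^\eps$ the \emph{sprinkled soup}; it carries no holding times. It is stochastically increasing in $\alpha$, $\eps$ and $D$. Its law is a product measure, since the events $\{T\text{ is a tile}\}$, for finite $T\subseteq\Zb^2$, are independent.

\section{Preliminary results about RWLS}\label{sec:prelim}

\subsection{Classical tools}

We use the Harris inequality \cite[Chapter~2]{Gr}: under a product measure, the mean of a product of non-negative increasing functions is at least the product of their means. The same holds for decreasing functions.

We also use a standard consequence of the convergence of the random walk loop measure to the Brownian one \cite{LTF}. For $j\in\{1,3\}$ and all large $n$,
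\begin{equation}\label{eq:circuit}
\Pb\big(\text{some loop contained in $B_{(j+1)n}\setminus B_{jn}$ surrounds $B_n$}\big)\ge c(\alpha)>0,
\end{equation}
in any domain containing this annulus.

The \emph{metric graph} of $D$ is obtained by turning every edge with an endpoint in $D$ into a segment. Brownian motion on it, killed at the vertices outside $D$, has a loop measure and hence a loop soup with intensity $\alpha$. We call the clusters of this soup \emph{metric clusters}.

\begin{theorem}[Lupu {\cite[Sections~2 and~3]{Lu16}}]\label{thm:lupu}
The traces on $D$ of the metric loops that visit at least two vertices are distributed as the non-trivial loops of $\Lc_D$. If $\alpha=1/2$, there is a DGFF $\varphi$ in $D$ whose sign is constant on each metric cluster, these signs being independent and uniform given the metric loops.
\end{theorem}

In particular, for $\alpha=1/2$, the probability that two vertices $v$ and $w$ lie in the same metric cluster is
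\begin{equation}\label{eq:arcsin}
\Eb\big(\sgn\varphi(v)\,\sgn\varphi(w)\big)=\frac2\pi\arcsin\frac{G_D(v,w)}{\sqrt{G_D(v,v)G_D(w,w)}}\le G_D(v,w).
\end{equation}

The last tool is a form of Borell's reverse hypercontractivity \cite{Bo}. It is \cite[Theorem~1(ii)]{CDP} for two indicator functions, with both exponents equal to $1-\rho$.

\begin{lemma}[Reverse H\"older inequality]\label{lem:holder}
Let $(Y_1,Y_2)$ be a centered Gaussian vector with covariance blocks $\Sigma_{ij}$, where $\Sigma_{11}$ and $\Sigma_{22}$ are invertible. Suppose that its squared canonical correlations, that is, the eigenvalues of $\Sigma_{12}\Sigma_{22}^{-1}\Sigma_{21}\Sigma_{11}^{-1}$, are at most $\rho^2$ for some $\rho\in(0,1)$. Then for all Borel sets $E_1,E_2$,
\[
\Pb(Y_1\in E_1,\,Y_2\in E_2)\ge\big(\Pb(Y_1\in E_1)\,\Pb(Y_2\in E_2)\big)^{1/(1-\rho)} .
\]
\end{lemma}

\subsection{Further results}

Let $D$ be a box and $v\in D$. An \emph{excursion} is a non-trivial path $e$ in $D$ from $v$ to $v$ with no other visit to $v$, together with holding times at its intermediate steps. Let $\mu$ be the measure that gives weight $4^{-|e|}$ to the path, with independent $\mathrm{Exp}(1)$ holding times. Its total mass is the return probability $1-1/G_D(v,v)$. Each non-trivial loop through $v$ splits into excursions. The following description is classical \cite{LJ}, and we include its proof.

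\begin{lemma}\label{lem:exc}
The density of $X(v)$ is proportional to $t^{\alpha-1}e^{-t/G_D(v,v)}$. Given $X(v)=t$ and the loops that avoid $v$, the excursions form a Poisson process with intensity $t\mu$.
\end{lemma}

\begin{proof}
Root each loop with $j\ge1$ visits to $v$ at one of these visits, chosen uniformly. This turns $\nu$ into $\mu^{\otimes j}/j$. The time $t$ that such a loop spends at $v$ has density $t^{j-1}e^{-t}/(j-1)!$. So the pairs (time at $v$, excursions) have intensity
\[
\alpha\,\frac{dt}{t}\,e^{-t}\,\frac{(t\mu)^{\otimes j}}{j!}.
\]
The trivial loop supplies the term $j=0$, because a $\Gamma(\alpha,1)$ variable is the sum of a Poisson process with intensity $\alpha t^{-1}e^{-t}dt$. Summing over $j\ge0$, the times form a Poisson process with intensity $\alpha t^{-1}e^{-t/G_D(v,v)}dt$, and each time $t$ carries an independent Poisson process of excursions with intensity $t\mu$. It remains to add the times and superpose the excursions. The loops that avoid $v$ are independent of all this.
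\end{proof}

\begin{lemma}\label{lem:cable}
For each $\alpha$, there is $\eps_\alpha>0$ with the following property. In any domain $D$, the sprinkled soup with $\eps=\eps_\alpha$ can be coupled with the metric loop soup so that two vertices of $D$ joined by a chain always lie in the same metric cluster.
\end{lemma}

\begin{proof}
Call a metric loop a \emph{star} at $x\in D$ if it visits the midpoints of the four edges at $x$, and no vertex other than $x$. The stars at $x$ have a mass $m_0>0$ which depends neither on $x$ nor on $D$. Give each of them an independent uniform label in $B_1(x)$. Let $S$ be the set of $v\in D$ such that every $x\in B_1(v)\cap D$ has a star with label $v$.

The events $\{v\in S\}$ involve disjoint parts of a Poisson process. So they are independent of each other, and of the loops that visit at least two vertices. Each has probability at least $\eps_\alpha:=(1-e^{-\alpha m_0/9})^9$. Thus we can realize the sprinkled soup with $S^{\eps_\alpha}\subseteq S$, taking its loops from Theorem~\ref{thm:lupu}.

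Stars at adjacent vertices meet at a midpoint. Hence, for every tile $T$, the set $T\cap D$ lies in one metric cluster. Finally, two tiles that meet also meet inside $D$, as $D$ is a box or a half-plane.
\end{proof}

\section{Comparison of high occupation with independent blocks}\label{sec:compare}

In this section $D=B_N$ and $X=X_N$.

\subsection{Chains of clusters}

\begin{lemma}\label{lem:duality}
Let $S=\{X>\lambda\}$. Then $\Fc_{\alpha,N}(\lambda)^c\subseteq\Hc_{2N+2}(S)$ and $\Fc'_{\alpha,N}(\lambda)^c\subseteq\Hc_{N-1}(S)$.
\end{lemma}

\begin{proof}
Let $n=N$ in the first case, and $n=\lfloor N/2\rfloor$ in the second. By planar duality, there is a $*$-path $z_0,\dots,z_j$ from the top row to the bottom row of $B_n$, such that each $z_i$ is in $S$ or outside the carpet. Let $\Kc_i$ be the outermost cluster whose filling contains $z_i$.

If $\Kc_i\ne\Kc_{i+1}$, then $z_i\in\partial\Fill(\Kc_i)\subseteq\Kc_i$, and likewise $z_{i+1}\in\Kc_{i+1}$. In particular $z_i$ is in the carpet, hence in $S$, and its block meets both clusters. So all the $\Kc_i$ lie in one $S$-cluster. A set has the same extreme ordinates as its filling, so $\Hc_{2n}(S)$ occurs. This proves the second inclusion.

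If $n=N$, then $z_0$ and $z_j$ have neighbors outside $B_N$, so they too are on the boundaries of their fillings. They therefore belong to $S$ and to the same $S$-cluster, and their blocks reach the ordinates $\pm(N+1)$.
\end{proof}

\subsection{Main estimate}

\begin{proposition}\label{prop:compare}
Let $K:=10\cdot4^{10}$. For all $\alpha\in(0,1/2]$, all integers $N,d,k\ge1$ and all $\lambda\ge Kk$,
\[
\Pb\big(\Hc_d(\{X>\lambda\})\big)\le\Pb\big(\Hc_d(S^\eps)\big),\qquad\text{where }\eps=2^{-k}.
\]
\end{proposition}

We interpolate between the two sides. Let
\[
p(t):=\min(1,t/\lambda)^k .
\]
Assign to each $w\in D$ a function $p_w$, equal either to $p$ or to the constant $\eps$. Given the loop soup and its holding times, \emph{mark} each vertex $w$ with probability $p_w(X(w))$, independently. Both choices of $p_w$ satisfy
\begin{equation}\label{eq:soft}
(s/t)^k\le p_w(s)/p_w(t)\le1\qquad\text{for }0<s\le t .
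\end{equation}

Fix $v\in D$, let $S$ be the set of marked vertices other than $v$, and consider the pivotal event
\[
\Piv:=\Hc_d(S\cup\{v\})\setminus\Hc_d(S).
\]
All the excursions from $v$ contain $v$. So we may use their ranges as tiles in place of the non-trivial loops through $v$, without changing which vertices are joined. The occupation at $w\ne v$ is the sum of the contributions of the excursions and of the loops avoiding $v$.

Call an excursion \emph{full} if it visits every vertex of $B_1(v)$. A full excursion makes the block at $v$ redundant, so there is none on $\Piv$. By Lemma~\ref{lem:exc},
\begin{equation}\label{eq:piv}
\Pb(\Piv\mid X(v)=t)=e^{-t\mu(\mathrm{full})}g(t).
\end{equation}
Here $g(t)$ is the probability of $\Piv$ in the following model. Take the loops avoiding $v$, add an independent Poisson process of excursions with intensity $t\mu$ restricted to the non-full ones, and then mark the vertices $w\neq v$ as above.

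\begin{lemma}[Thinning]\label{lem:thin}
The function $u(t):=t^{-2k-2}g(t)$ is non-increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $r\in(0,1)$. We must show that $g(rt)\ge r^{2k+2}g(t)$. Start from a configuration of the model with parameter $t$, and thin it in two stages.
\begin{enumerate}[(i)]
\item Keep the excursion $e$ if $\zeta_e=1$, where the $\zeta_e$ are independent Bernoulli variables with mean $r$. Let $X'\le X$ be the new occupation field on $D\setminus\{v\}$.
\item Keep each mark $w\in S$ with probability $p_w(X'(w))/p_w(X(w))$, independently.
\end{enumerate}
Given the loops, the excursions and $\zeta$, each $w\ne v$ is now marked independently with probability $p_w(X'(w))$. So the result is a configuration of the model with parameter $rt$. It is thus enough to fix an initial configuration in $\Piv$, and to show that it stays in $\Piv$ with probability at least $r^{2k+2}$.

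Thinning only removes tiles, so $\Hc_d(S)$ still fails afterwards. Choose a chain that realizes $\Hc_d(S\cup\{v\})$; it must use the block at $v$. Call a tile \emph{attached} if it is
\begin{enumerate}[(a)]
\item the block at $v$, or
\item an excursion $e$, or
\item the block at a vertex $w\in S$ that is visited by some excursion (we choose one, and call it $e$).
\end{enumerate}
All other tiles survive the thinning, because $X'(w)=X(w)$ when no excursion visits $w$.

Say that an attached tile is \emph{secured}: always in case (a); if $e$ is kept in case (b); if both $e$ and the mark $w$ are kept in case (c). A secured tile survives, and is joined to $v$ in the thinned configuration. Let $T_1$ and $T_2$ be the first and the last attached tiles of the chain. If both are secured, then both ends of the chain are still joined to $v$, and $\Piv$ still holds.

For $i=1,2$, let $F_i$ be equal to
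\[
1,\qquad \zeta_e,\qquad\text{or}\qquad \zeta_e\,\big(X'(w)/X(w)\big)^k,
\]
according to whether $T_i$ is of type (a), (b) or (c). By \eqref{eq:soft}, given $\zeta$, both tiles are secured with probability at least $F_1F_2$. This remains true if they involve the same excursion or the same mark, since all factors lie in $[0,1]$. Now $F_1F_2$ is a product of at most $2k+2$ factors of the form $\zeta_e$ or $X'(w)/X(w)$. Each factor is a non-negative increasing function of $\zeta$ with mean at least $r$. By the Harris inequality, the mean of $F_1F_2$ is at least $r^{2k+2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
If $p_w=p$ for all $w$, the marked set contains $\{X>\lambda\}$. If $p_w=\eps$ for all $w$, it is $S^\eps$. So it suffices to show that changing one function $p_v$ from $p$ to $\eps$ does not decrease the probability of $\Hc_d$ for the marked set. This probability equals
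\[
\Pb(\Hc_d(S))+\Eb\big(p_v(X(v))\ind_{\Piv}\big).
\]
We may therefore assume that $\Pb(\Piv)>0$, and we have to prove that
\begin{equation}\label{eq:goal}
\Eb\big(p(X(v))\mid\Piv\big)\le2^{-k}.
\end{equation}

By Lemma~\ref{lem:exc} and \eqref{eq:piv}, the density of $X(v)$ given $\Piv$ is proportional to $t^{a-1}e^{-bt}u(t)$, where
\[
a:=\alpha+2k+2,\qquad b:=\frac1{G_D(v,v)}+\mu(\mathrm{full}).
\]
We claim that $b\ge4^{-10}$. If $B_1(v)\subseteq D$, there is a full excursion with $10$ steps: move to a neighbor, go once around $v$, and return. Otherwise $v$ has a neighbor outside $D$, and $1/G_D(v,v)\ge1/4$.

Let $Y$ have the Gamma density proportional to $t^{a-1}e^{-bt}$. The function $p$ is non-decreasing and, by Lemma~\ref{lem:thin}, $u$ is non-increasing. Hence $p(Y)$ and $u(Y)$ are negatively correlated, and
\[
\Eb\big(p(X(v))\mid\Piv\big)=\frac{\Eb(p(Y)u(Y))}{\Eb(u(Y))}\le\Eb(p(Y))\le\frac{\Eb(Y^k)}{\lambda^k}
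=\frac{a(a+1)\cdots(a+k-1)}{(b\lambda)^k}.
\]
Since $a+k-1\le5k$ and $b\lambda\ge10k$, this gives \eqref{eq:goal}.
\end{proof}

\section{Critical case $\alpha=1/2$}\label{sec:critical}

We now prove Theorem~\ref{thm:carpet}. By Lemma~\ref{lem:duality} and Proposition~\ref{prop:compare}, it remains to bound $\Pb(\Hc_d(S^\eps))$ from above, for $d=N-1$ and $d=2N+2$. This probability is increasing in $\alpha$, so we may take $\alpha=1/2$ when estimating it. We write $\eps_0:=\eps_{1/2}$ for the constant of Lemma~\ref{lem:cable}.

\subsection{Bulk crossing event: proof of \eqref{eq:carpet-bulk}}

\begin{lemma}\label{lem:annulus}
There is $c>0$ such that for all large $n$, the sprinkled soup in $B_{30n}$ with $\eps=\eps_0$ satisfies
\[
\Pb(\text{no chain joins $B_n$ to $B_{4n}^c$})\ge c .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cable} and Theorem~\ref{thm:lupu}, there is a DGFF $\varphi$ in $D=B_{30n}$ which has the same sign at any two vertices of $D$ joined by a chain. Let $A_1:=B_{2n}\setminus B_n$ and $A_2:=B_{4n}\setminus B_{3n}$, and set
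\[
E_1:=\big\{A_1\cap\{\varphi>0\}\text{ surrounds }B_n\big\},\qquad
E_2:=\big\{A_2\cap\{\varphi<0\}\text{ surrounds }B_n\big\}.
\]
On $E_1\cap E_2$, no chain joins $B_n$ to $B_{4n}^c$, since it would contain vertices of both signs. The sign of $\varphi$ on a given loop is constant and uniform, so $\Pb(E_1)$ and $\Pb(E_2)$ are bounded below by \eqref{eq:circuit}.

We conclude by applying Lemma~\ref{lem:holder} to the restrictions of $\varphi$ to $A_1$ and $A_2$. For $\{i,j\}=\{1,2\}$, let $H_{ij}(x,y)$ be the probability that the walk from $x\in A_i$, killed on leaving $D$, first enters $A_j$ at $y$. The strong Markov property gives $\Sigma_{ij}=H_{ij}\Sigma_{jj}$, so the matrix in Lemma~\ref{lem:holder} is $H_{12}H_{21}$. Its entries are non-negative. Its row sums, and hence its eigenvalues, are at most
\[
\max_{x\in A_2}\Pb(\text{the walk from $x$ hits $A_1$ before leaving $D$}).
\]
By the invariance principle, this is bounded away from $1$ uniformly in $n$.
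\end{proof}

\begin{proof}[Proof of \eqref{eq:carpet-bulk}]
Let $N$ be large and $n:=\lfloor N/10\rfloor$. Cover $B_N$ by at most $121$ boxes $B_n(z)$ with $z\in B_N$. Consider the sprinkled soup in $B_N$ with $\eps=\eps_0$. For each of these $z$, the event that no chain joins $B_n(z)$ to $B_{4n}(z)^c$ is decreasing. It has probability at least $c$ by Lemma~\ref{lem:annulus}, because $B_N\subseteq B_{30n}(z)$. By the Harris inequality, all these events hold together with probability at least $c^{121}$.

In that case, every $S^{\eps_0}$-cluster lies in some box $B_{4n}(z)$. As $8n<N-1$, the event $\Hc_{N-1}(S^{\eps_0})$ fails. Fix $k\ge1$ with $2^{-k}\le\eps_0$, and let $\lambda_0:=Kk$. Lemma~\ref{lem:duality} and Proposition~\ref{prop:compare} give $\Pb(\Fc'_{\alpha,N}(\lambda_0))\ge c^{121}$ for all $\alpha\le1/2$.
\end{proof}

\subsection{Boundary crossing event: proof of \eqref{eq:carpet-bdy}}

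\begin{lemma}\label{lem:bdy}
For all $N\ge1$ and $\eps\in(0,1]$, the sprinkled soup in $B_N$ satisfies
\[
\Pb\big(\Hc_{2N+2}(S^\eps)\big)\le4(\eps/\eps_0)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\eps\le\eps_0$. Only blocks can reach the ordinates $\pm(N+1)$. So on $\Hc_{2N+2}(S^\eps)$, there are $v$ in the top row and $w$ in the bottom row of $B_N$ which belong to $S^\eps$ and are joined by a chain. Given $v,w\in S^\eps$, the probability that they are joined is increasing in $\eps$. At $\eps=\eps_0$ it is at most $\eps_0^{-2}G_{B_N}(v,w)$, by Lemma~\ref{lem:cable} and \eqref{eq:arcsin}. Hence
\[
\Pb\big(\Hc_{2N+2}(S^\eps)\big)\le(\eps/\eps_0)^2\sum_{v}\sum_{w}G_{B_N}(v,w).
\]
The inner sum is the expected number of visits to the bottom row by the killed walk from $v$. By gambler's ruin, this walk reaches the bottom row with probability at most $1/(2N+1)$. After each visit, it is killed at the next step with probability at least $1/4$. So the inner sum is at most $4/(2N+1)$, and there are $2N+1$ choices of $v$.
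\end{proof}

\begin{proof}[Proof of \eqref{eq:carpet-bdy}]
Let $k:=\lfloor\lambda/K\rfloor$. If $k\ge1$, then Lemma~\ref{lem:duality}, Proposition~\ref{prop:compare} and Lemma~\ref{lem:bdy} give
\[
\Pb(\Fc_{\alpha,N}(\lambda)^c)\le4\eps_0^{-2}\,4^{-k}\le16\,\eps_0^{-2}\,4^{-\lambda/K}.
\]
If $k=0$, this bound is trivial.
\end{proof}

This completes the proof of Theorem~\ref{thm:carpet}, and hence that of Theorem~\ref{thm:GFF}.

\section{Subcritical case $\alpha<1/2$}\label{sec:sub}

Fix $\alpha\in(0,1/2)$, and write $\xi:=\xi^{2,+}(\alpha)=8/\kappa-1$. Constants may now depend on $\alpha$. The exponent $\xi$ comes from the conformal loop ensemble CLE$_\kappa$ in the upper half-plane, about which we quote two results. Let $\gamma_*$ be its loop around the point $\mathrm i$.
\begin{itemize}
\item (Lupu \cite[Theorem~1.1]{Lu19}.) Take the metric loop soup with intensity $\alpha$ in the upper half-plane with mesh $1/n$. The outer boundary of the outermost metric cluster around $\mathrm i$ converges in law to $\gamma_*$ as $n\to\infty$, for the Hausdorff distance.
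\item (Sheffield and Werner \cite{SW}.) The law of CLE$_\kappa$ is conformally invariant, and
\begin{equation}\label{eq:SW}
\Pb(\gamma_*\text{ meets }\{|z|\le\eta\})=\eta^{\xi+o(1)}\quad\text{as }\eta\to0 .
\end{equation}
This exponent is called $\beta$ in Section~4 of that paper, and is later identified there as $8/\kappa-1$.
\end{itemize}

\subsection{Boundary arm events}

Consider the sprinkled soup in $\Hb:=\Zb\times\{1,2,\dots\}$ with $\eps=\eps_\alpha$. For integers $1\le r<R$, let $\pi(r,R)$ be the probability that a chain joins $B_r$ to $B_R^c$. Set $\pi(r,R):=1$ if $R\le r$.

\begin{lemma}\label{lem:half}
\begin{enumerate}[(i)]
\item We have $\limsup_{r\to\infty}\pi(r,Mr)\le M^{-\xi+o(1)}$ as $M\to\infty$.
\item For all $1\le r\le R$, the probability that a single tile meets both $B_r$ and $B_R^c$ is at most $C(r/R)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, we view the sprinkled soup as a subfamily of the one in the larger half-plane $\Hb_r:=\{(x_1,x_2)\in\Zb^2:x_2>-3r\}$.

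(i) Let $M\ge2$ and let $r$ be large. By \eqref{eq:circuit} and the Harris inequality, with probability at least $c\,\pi(r,Mr)$, there is a chain as in the definition of $\pi(r,Mr)$, and also a loop in $B_{2r}\setminus B_r$ that surrounds $B_r$. They must meet. By Lemma~\ref{lem:cable}, some metric cluster of $\Hb_r$ then surrounds $0$ and leaves $B_{Mr}$. So the outer boundary of the outermost metric cluster around $0$ has diameter at least $Mr$. Translating upward by $3r$ and rescaling by $1/(3r)$, Lupu's convergence theorem gives
\[
c\,\limsup_{r\to\infty}\pi(r,Mr)\le\Pb(\operatorname{diam}\gamma_*\ge M/3)\le\Pb(\gamma_*\text{ meets }\{|z|\ge M/6\}).
\]
The map $z\mapsto-1/z$ preserves the law of $\gamma_*$, so (i) follows from \eqref{eq:SW}.

(ii) We may assume that $R/r$ is large, so that the tile is a loop. All walks below are killed on leaving $\Hb_r$. Let $y,y'\in\Hb_r\setminus B_R$ be vertices adjacent to $B_R$. Let $Q(y,y')$ be the probability that the walk from $y$ hits $B_r$, and afterwards first leaves $B_R$ at $y'$. Rooting loops at such exits shows that the loops meeting both $B_r$ and $B_R^c$ have $\nu$-mass $\sum_{j\ge1}\tr(Q^j)/j$.

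Let $f(y')$ be the probability that the walk from $0$ first leaves $B_R$ at $y'$. We use three standard estimates (see \cite{LL}).
\begin{itemize}
\item By gambler's ruin, $\sum_{y'}f(y')\le Cr/R$.
\item By the Harnack inequality in $B_{2r}$, the walk from any vertex of $B_r$ first leaves $B_R$ at $y'$ with probability at most $Cf(y')$.
\item The walk from $y$ hits $B_r$ with probability at most $Cr/R$, since $G_{\Hb_r}(y,0)\le Cr/R$ while $G_{\Hb_r}(\cdot,0)\ge c$ on $B_r$.
\end{itemize}
Thus $Q(y,y')\le C(r/R)f(y')$, and $\tr(Q^j)\le(Cr^2/R^2)^j$. Summing over $j$ gives (ii).
\end{proof}

The next argument is a renewal inequality of Hammersley's type. It uses the BK inequality \cite[Chapter~2]{Gr}: under a product measure, the probability that two increasing events are realized by disjoint finite sets of tiles is at most the product of their probabilities.

\begin{proposition}\label{prop:arm}
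For every $s\in(0,\xi)$, we have $\pi(1,R)=O(R^{-s})$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Write $\pi_{i,j}:=\pi(2^i,2^j)$. By Lemma~\ref{lem:half}(i), we can fix $\ell\ge1$ such that
\[
\sum_{m\ge\ell}2^{s(m+1)}\limsup_{i\to\infty}\pi_{i,i+m}<1 .
\]
For $m\ge\ell$, let $q_{i,m}$ be the probability that a chain joins $B_{2^i}$ to $B_{2^{i+m}}^c$, and that some tile meets both $B_{2^{i+\ell}}$ and $B_{2^{i+m}}^c$. By Lemma~\ref{lem:half}(ii), $q_{i,m}\le\min(\pi_{i,i+m},\,C4^{\ell-m})$. Since $s<2$, the second bound lets us apply the reverse Fatou lemma. So there is $i_0$ such that
\begin{equation}\label{eq:renewal}
\sum_{m\ge\ell}2^{s(m+1)}q_{i,m}\le1\qquad\text{for all }i\ge i_0 .
\end{equation}

We show that $\pi_{i,j}\le2^{s(\ell+i-j)}$ for all $i\ge i_0$ and $j\ge0$, by induction on $j-i$. This is trivial if $j-i\le\ell$. Otherwise, take a chain of distinct tiles from $B_{2^i}$ to $B_{2^j}^c$. Let $T$ be its first tile not contained in $B_{2^{i+\ell}}$, and let $m\ge\ell$ be maximal with $T\not\subseteq B_{2^{i+m}}$. The tiles up to and including $T$ realize the event that defines $q_{i,m}$. If $j>i+m+1$, the later tiles join $B_{2^{i+m+1}}$ to $B_{2^j}^c$. By the BK inequality, the induction hypothesis and \eqref{eq:renewal},
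\[
\pi_{i,j}\le\sum_{m\ge\ell}q_{i,m}\,\pi_{i+m+1,j}\le2^{s(\ell+i-j)}\sum_{m\ge\ell}2^{s(m+1)}q_{i,m}\le2^{s(\ell+i-j)}.
\]
The proposition follows, because $\pi(1,R)\le\pi_{i_0,j}$ for $j=\lfloor\log_2R\rfloor$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:carpet-sub}}

\begin{proof}[Proof of Theorem~\ref{thm:carpet-sub}]
Fix $k\ge1$ with $2^{-k}\le\eps_\alpha$, and set $\bar\lambda(\alpha):=Kk$. On $\Hc_{2N+2}(S^{\eps_\alpha})$, a chain joins one of the $2N+3$ vertices $(x,-N-1)$, $|x|\le N+1$, to the ordinate $N+1$. The translation taking that vertex to the origin maps $B_N$ into $\Hb$. By Lemma~\ref{lem:duality} and Propositions~\ref{prop:compare} and~\ref{prop:arm}, for all $\lambda\ge\bar\lambda(\alpha)$ and $s\in(0,\xi)$,
\[
\Pb(\Fc_{\alpha,N}(\lambda)^c)\le\Pb\big(\Hc_{2N+2}(S^{\eps_\alpha})\big)\le(2N+3)\,\pi(1,N)=O(N^{1-s}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
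The rate follows from Theorem~\ref{thm:carpet-sub}, and $\lambda'_*(\alpha)\le\lambda_0$ follows from \eqref{eq:carpet-bulk}. The two remaining inequalities are elementary, and we argue essentially as in \cite{GNQ2}.

In the natural coupling, $X_N\le X_{2N}$ on $B_N$. Hence $\Pb(\Ec'_{\alpha,2N}(\lambda))\le\Pb(\Ec_{\alpha,N}(\lambda))$, and $\lambda_*(\alpha)\le\lambda'_*(\alpha)$.

Finally, $X_N$ is bounded below by the independent $\Gamma(\alpha,1)$ times of the trivial loops. Choose $\lambda>0$ so that such a time is at most $\lambda$ with probability $1/8$. A crossing contains a self-avoiding path of $N$ steps starting from the leftmost column. Therefore $\Pb(\Ec_{\alpha,N}(\lambda))\le(2N+1)\,4^N\,8^{-N}\to0$, and $\lambda_*(\alpha)\ge\lambda>0$.
\end{proof}

\end{document}
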